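\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Learning with Categories: An Anything-Goes Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A decision-maker groups alternatives into similarity classes, values each class at its average experienced payoff, and favors the best-valued class on offer. We show that this rule can reproduce any continuous law of motion to any accuracy, and that its equilibria can be prescribed independently of that law. Given a law and a target point, there is an open set of stationary decision problems in which every valuation equilibrium places designated classes near the target, while their learned valuations almost surely follow the law. This holds from every prior, under greedy choice and at every sufficiently high logit sensitivity, with two alternatives per class and at most two per menu. Long-run rankings, limit sets, and average payoffs are therefore unrestricted by equilibrium. At any given positive sensitivity, four classes already support a Lorenz attractor.

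\medskip
\noindent\textbf{Keywords:} Coarse Q-learning, Valuation Equilibrium, Misspecified Learning, Chaos\\
\textbf{JEL Codes:} C62, C73, D83, D91
\end{abstract}

\section{Introduction}

Clara buys a bag of coffee every week. She cannot keep track of individual roasts, so she keeps one score per country of origin, equal to her average enjoyment of the bags she has bought from it. When a shop offers two origins, she takes the one with the higher score. An analyst knows what every shop stocks and how good every roast is. He computes all the scores that would reproduce themselves under the purchases they induce, and finds that in each such equilibrium Clara ranks Ethiopia well above Brazil. What has he learned about the tastes she will acquire?

It is natural to think that he has learned a good deal. Clara faces no opponent, her environment never changes, and her scores are averages of ever longer records. Jehiel and Satpathy (2026), hereafter JS, call her rule \emph{coarse Q-learning} (CQL). They give conditions under which it converges to a smooth version of the valuation equilibrium of Jehiel and Samet (2007). They also construct a three-class problem in which it cycles around its equilibrium. This leaves open how much equilibrium can tell us in general. One might hope that learning at least stays in the vicinity of an equilibrium, agrees with one on average, or respects the comparisons on which all equilibria agree. Failing that, one might hope for a short list of alternatives to convergence.

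Our main result shows that each of these hopes fails. Choose a number of \emph{focal} classes and any continuous law of motion for their valuations. It may be a differential equation, an iterated map, or a closed path. Independently, choose any point $z^*$. There is an open set of decision problems, containing these and some auxiliary classes, in which every equilibrium places the focal valuations near $z^*$, while learning almost surely follows the chosen law to a prescribed accuracy. The conclusion holds from every prior. It covers all sufficiently high logit sensitivities, as well as a learner who always takes the best-valued class. Clara may thus come to prefer Brazil permanently, with probability one, although she prefers Ethiopia in every equilibrium.

The construction uses only the feedback already present in the model: when one class overtakes another, the observations entering both records change. Three classes use this feedback to form a clock. Once per revolution, other classes compare the focal valuations with fixed thresholds, store the results, and supply the observations that move those valuations as required. At an equilibrium the clock is stopped, and the focal classes receive different observations, which we can choose freely. Sampling noise ensures that the clock starts.

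Greater accuracy calls for more auxiliary classes. Complicated learning, however, does not need many. Our second theorem shows that four classes support a Lorenz attractor, which captures the stochastic process with positive probability.

Section~\ref{sec:model} describes the model and Section~\ref{sec:results} states the results. Sections~\ref{sec:discussion} and~\ref{sec:literature} discuss their scope and earlier work, and Section~\ref{sec:conclusion} closes with open questions. The appendix contains the proofs.

\section{Model}\label{sec:model}

\subsection{Primitives}

We use the reduced decision trees of JS. There is a finite set $\cS$ of similarity classes. In period $k=0,1,\dots$, a nonempty menu $\omega_k\subseteq\cS$ is drawn independently from a distribution $p$. Clara selects $s_k\in\omega_k$ and receives $r_k$. Given the history, the menu $\omega$, and the class $s$, this reward has a fixed law with mean $\pi_s(\omega)$ and finite variance. The mean depends on the menu because different menus contain different members of a class.

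A tree $(p,\pi)$ is \emph{pairwise} if its supported menus are exactly the singletons and the pairs. Openness refers to the Euclidean topology on positive probabilities and mean payoffs with the given support.

\subsection{Discrete-time Learning}

Let $N_k(s)$ be the number of times $s$ was chosen before period $k$. Given initial valuations $v_0$ and prior counts $\kappa_s>0$, with sum $\chi$, valuations and sampling frequencies are
\begin{equation}\label{eq:update}
v_k(s)=\frac{\kappa_sv_0(s)+\sum_{j<k}\mathbf 1\{s_j=s\}r_j}{\kappa_s+N_k(s)},
\qquad
x_{k,s}=\frac{\kappa_s+N_k(s)}{\chi+k}.
\end{equation}
The \emph{logit} rule with sensitivity $\beta$ selects $s\in\omega$ with probability proportional to $e^{\beta v_k(s)}$. A \emph{greedy} rule selects a best-valued class in the menu, with arbitrary tie-breaking. We allow it to tremble to uniform choice with a fixed probability.

\begin{definition}[Choice rules]
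A rule is \emph{$\bar\beta$-sensitive} if it is logit with a fixed $\beta\ge\bar\beta$, or greedy with tremble probability in $[0,1/\bar\beta]$. A possibly history-dependent rule is \emph{$\delta$-greedy} if it selects $s$ from $\{s,r\}$ with probability at least $1-\delta$ whenever $v_k(s)-v_k(r)>\delta$.
\end{definition}

For each $\delta>0$, all $\bar\beta$-sensitive rules are $\delta$-greedy once $\bar\beta$ is large.

\subsection{Learning Time and Equilibrium}

Put $\gamma_k=1/(\chi+k+1)$. Period $k$ occurs at \emph{learning time} $\tau_k=\sum_{j<k}\gamma_j\sim\log k$, and $v(t)$ denotes the linear interpolation of the valuations on this scale. If $\sigma^s_\omega$ is the probability of choosing $s$ from $\omega$, write
\[
\Lambda_s(\sigma)=\sum_{\omega\ni s}p(\omega)\sigma^s_\omega,
\qquad
R_s(\sigma)=\sum_{\omega\ni s}p(\omega)\sigma^s_\omega\pi_s(\omega).
\]
Under logit choice, $\sigma$ is a function of $v$, and the \emph{mean dynamics} are
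\begin{equation}\label{eq:mean}
\dot v_s=\frac{R_s-\Lambda_sv_s}{x_s},\qquad \dot x_s=\Lambda_s-x_s .
\end{equation}
By Proposition~1 of JS, the process $(v_k,x_k)$ is almost surely bounded, with frequencies bounded away from zero, and its limit set is compact and invariant under \eqref{eq:mean}.

A vector $v$ is a \emph{valuation equilibrium} (VE) if $R_s(\sigma)=\Lambda_s(\sigma)v_s$ for all $s$, for some $\sigma$ that selects only best-valued classes. It is a \emph{smooth valuation equilibrium} (SVE) if these equations hold for the logit profile at $v$. Both exist (JS, Theorem~1).

\section{Results}\label{sec:results}

We first state the general theorem. We then derive its implications for rankings, welfare, and chaos, explain its mechanism, and turn to problems with four classes.

\subsection{Arbitrary Dynamics with Arbitrary Equilibria}

Fix $d\ge1$, and let $Q=[-1,1]^d$ carry the maximum norm. Classes $1,\dots,d$ are \emph{focal}, and $V(t)=(v_1(t),\dots,v_d(t))$.

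\begin{definition}[Law of motion]
A \emph{law of motion} is a continuous map $\Gamma:Q\times[0,P]\to Q$, with $P>0$ and $\Gamma(z,0)=z$. Set $\Gamma(z,h)=\Gamma(z,P)$ for $h>P$. A path $V$ \emph{$\eps$-follows} $\Gamma$ if there are times $t_j\uparrow\infty$ and points $z_j\in Q$ such that, for every $j\ge1$,
\[
|t_{j+1}-t_j-P|<\eps,\qquad |z_{j+1}-\Gamma(z_j,P)|<\eps,
\]
\[
|V(t)-\Gamma(z_j,t-t_j)|<\eps\quad\text{for }t_j\le t\le t_{j+1}.
\]
\end{definition}

A law assigns to each position a path for the next $P$ units of time. The flow of a differential equation that leaves $Q$ forward invariant is a law. So is $\Gamma(z,h)=(1-h)z+hg(z)$, with $P=1$, which iterates a continuous map $g:Q\to Q$.

\begin{theorem}[Anything goes]\label{th:main}
Fix a law of motion $\Gamma$, a point $z^*\in Q$, and $\eps>0$. There exist a finite set $\cS\supseteq\{1,\dots,d\}$, a nonempty open set $\mathcal U$ of pairwise trees on $\cS$, and constants $\bar\beta<\infty$ and $\delta>0$ such that, in every tree in $\mathcal U$:
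\begin{enumerate}
\item[(i)] Every VE, and every SVE with $\beta\ge\bar\beta$, has focal valuations within $\eps$ of $z^*$.
\item[(ii)] Under every $\bar\beta$-sensitive rule, and from any initial valuations and positive prior counts, $V$ almost surely $\eps$-follows $\Gamma$.
\item[(iii)] For every $z\in Q$ there are initial valuations and prior counts such that, under every $\delta$-greedy rule, with probability at least $1-\eps$ the path $V$ $\eps$-follows $\Gamma$ with $t_1=0$ and $z_1=z$.
\end{enumerate}
\end{theorem}

Nothing links $z^*$ to $\Gamma$. Part (ii) says that obeying the law is the only long-run possibility. Part (iii) says that the same decision problem implements the law from every starting point. The decision problem is fixed before the sensitivity is chosen, so the prescribed motion keeps its size and speed as exploration vanishes.

\subsection{Rankings, Welfare, and Chaos}

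A nonempty compact connected set is called a \emph{continuum}. The limit set of any bounded continuous path is one. Up to approximation, CQL imposes nothing further, even when its equilibria are known.

\begin{corollary}[Arbitrary limit sets]\label{co:limit}
Fix a continuum $\mathcal K\subseteq Q$, a point $z^*\in Q$, and $\eps>0$. There are a nonempty open set of pairwise trees and a finite $\bar\beta$ for which Theorem~\ref{th:main}(i) holds and, under every $\bar\beta$-sensitive rule and from every prior, the limit set of $V$ is almost surely within Hausdorff distance $\eps$ of $\mathcal K$.
\end{corollary}

Taking $z^*=(1,-1)$ and $\mathcal K=\{(-1,1)\}$ gives the reversal in the introduction. Averaging over time does not restore the equilibrium prediction, since the learned ranking is eventually reversed at every date. Taking $\mathcal K=Q$ gives a learner who returns forever to every strict ranking of the focal classes, although equilibrium may single out one.

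The same freedom applies to the payoffs Clara receives.

\begin{corollary}[Arbitrary welfare]\label{co:welfare}
For $d=1$, parts (i) and (ii) of Theorem~\ref{th:main} also hold with the equilibrium valuation replaced by expected payoff per period, and $V$ replaced by the interpolated average payoff $k^{-1}\sum_{j<k}r_j$.
\end{corollary}

Equilibrium welfare is thus neither an upper nor a lower bound on long-run welfare. Approximate tracking also has an exact consequence for the mean dynamics.

\begin{proposition}[Robust chaos]\label{pr:entropy}
There are a nonempty open set of pairwise trees and a finite $\bar\beta$ such that, for every tree in the set and every $\beta\ge\bar\beta$, the mean dynamics \eqref{eq:mean} have positive topological entropy.
\end{proposition}

\subsection{How Pooled Feedback Executes a Law}

Suppose that most menus are singletons. Each class is then sampled at an almost constant rate, and its valuation approximately obeys
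\begin{equation}\label{eq:ordinal}
\dot v_s=a_s+\sum_{r\ne s}c_{sr}\mathbf 1\{v_s>v_r\}-v_s .
\end{equation}
The constant $a_s$ comes from singleton experiences. The coefficient $c_{sr}$ comes from the experiences that $s$ gains by beating $r$. It is chosen independently of $c_{rs}$, so one class can respond to another with almost no effect in return.

The difficulty is that \eqref{eq:ordinal} is ordinal. A class can detect whether a rival lies above it, but not by how much. To transmit a focal valuation, some class must wait at a threshold, move away if the comparison goes one way, and later return for another comparison. This requires timing.

A \emph{clock} provides it. Take a class $A$ with a constant payoff and two classes $B$ and $C$. Class $C$ does well when it displaces $A$ and badly when it displaces $B$, while $B$ does well when it displaces $C$. When $B$ leads $C$, both rise. Eventually $C$ overtakes $B$, and both fall until the order reverses again. For suitable payoffs this motion has any desired period.

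Three further kinds of classes complete the construction. \emph{Relays} turn the clock into arbitrary periodic signals. \emph{Sensors} compare the focal valuations with thresholds at the start of each period. \emph{Latches} record which combinations of sensors fired and remain below the focal classes for prescribed lengths of time. While a latch is below them, the focal classes gain the observations from their menus with it. Together these observations trace out $\Gamma$.

An equilibrium requires the three clock classes to be tied, and the relays then report a state that never occurs while the clock runs. This is why $z^*$ is free. Near that tie the feedback is repelling, and Appendix~\ref{app:start} shows that learning almost surely escapes, whatever the other classes are doing.

\subsection{A Strange Attractor with Four Classes}

With two classes the mean dynamics always converge, and with three they can cycle (JS, Theorems~3 and~7). One more class is enough for a strange attractor.

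\begin{theorem}[Lorenz attractor]\label{th:lorenz}
Fix $\beta>0$. There is a nonempty open set of trees with four classes and full menu support for which the mean dynamics have a geometric Lorenz attractor, contained in an attracting three-dimensional invariant manifold. From any initial valuations and positive prior counts, with positive probability $(v_k,x_k)$ approaches this attractor and does not converge.
\end{theorem}

Here the mechanism is smooth. A class that competes with two rivals at once responds to the product of their valuation changes. This is exactly the nonlinearity in the Lorenz equations.

\section{Discussion}\label{sec:discussion}

\subsection{How Little Coarseness Is Needed}

Two alternatives per class suffice. Take $H$ larger than every $|\pi_s(\omega)|$. Give each class a good alternative that always pays $H$ and a bad one that always pays $-H$. In menu $\omega$, represent $s$ by its good alternative with probability $(1+\pi_s(\omega)/H)/2$. This induces the required tree, and nearby menu distributions induce nearby trees. All the behavior in Theorem~\ref{th:main} can therefore arise from the frequencies with which good and bad products are offered, at most two at a time.

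\subsection{A Bayesian Interpretation}

In this two-payoff environment, \eqref{eq:update} is the posterior mean of a Bayesian who treats each class as a single bandit arm and has independent Beta priors. Greedy choice without trembles is her myopically optimal policy. When all singletons are supported, VE coincide with her Berk--Nash equilibria, as JS show in their appendix. Theorem~\ref{th:main} thus also applies to an optimizing, myopic Bayesian whose only error is to ignore the difference between two members of a class.

\subsection{Scope}

Theorem~\ref{th:main} concerns the focal classes and allows an error $\eps$. It does not assert an exact conjugacy with $\Gamma$. Its trees may contain many auxiliary classes, and their rare menus carry payoffs that are large relative to the focal valuations. Openness shows that the examples are robust, but says nothing about how common they are. The lesson is that predictions need restrictions on payoffs or on the structure of the tree, such as those in Theorems~3--5 of JS. Stationarity, small menus, small classes, and frequent sampling of every class are not enough.

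\section{Related Literature}\label{sec:literature}

The closest result is Theorem~7 of JS, which gives almost-sure cycling on an open set of three-class trees at every sufficiently high sensitivity. Theorem~\ref{th:main} keeps those quantifiers, adds greedy choice, replaces the cycle by an arbitrary law, and separates that law from equilibrium. Our clock combines reinforcing and corrective feedback as their example does. Satpathy (2026) extends the model to Markov decision processes, where he obtains periodic learning and shows that a cycle can earn more than the equilibrium.

Cycles under misspecified Bayesian learning appear in Nyarko (1991) and Fudenberg, Romanyuk, and Strack (2017). Esponda and Pouzo (2016) and Fudenberg, Lanzani, and Strack (2021) restrict the limits of convergent behavior, while Esponda, Pouzo, and Yamamoto (2021) describe general behavior by a differential inclusion. We show how much such dynamics can contain under a very simple misspecification. Oscillation is also familiar in reinforcement learning with state aggregation; see Young and Sutton (2020).

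The form of our theorem follows the indeterminacy results of Debreu (1974) for excess demand, Smale (1976) for competing species, and Boldrin and Montrucchio (1986) for optimal growth. In games, van Strien and Sparrow (2011) establish chaos under fictitious play, and Andrade, Frongillo, and Piliouras (2021) show that replicator dynamics can approximate arbitrary systems. Our result concerns one agent's stochastic sample averages, holds from every prior, and controls all equilibria at the same time.

Several tools are borrowed. Branicky (1995) uses a clock and stored values to make a continuous system iterate a map. Piecewise-linear oscillators like ours were studied by Glass and Pasternack (1978). The density argument for relays is that of Cybenko (1989), and the passage to a differential inclusion follows Bena\"im, Hofbauer, and Sorin (2005). Avoidance of unstable sets goes back to Pemantle (1990) and Brandi\`ere and Duflo (1996); see also Bena\"im (1999) and Raimond and Tarr\`es (2023). We give a direct argument because the other classes need not settle while the clock is stopped.

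\section{Conclusion}\label{sec:conclusion}

Averaging payoffs within categories can execute any continuous law of motion, and knowing the equilibria does not reveal which law is being executed. Without further restrictions, equilibrium analysis of a coarse learner therefore needs a separate convergence argument. Two questions remain. We do not know whether three classes can produce chaos under visit-count learning. Nor do we know whether the number of classes with heterogeneous payoffs in Theorem~\ref{th:main} can be bounded independently of $\eps$.

\begin{thebibliography}{99}\small
\bibitem{AFP} Andrade, G., Frongillo, R., and Piliouras, G. (2021). Learning in matrix games can be arbitrarily complex. arXiv:2103.03405.
\bibitem{Be} Bena\"im, M. (1999). Dynamics of stochastic approximation algorithms. \emph{S\'eminaire de Probabilit\'es} 33, 1--68.
\bibitem{BHS} Bena\"im, M., Hofbauer, J., and Sorin, S. (2005). Stochastic approximations and differential inclusions. \emph{SIAM J. Control Optim.} 44, 328--348.
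\bibitem{BM} Boldrin, M. and Montrucchio, L. (1986). On the indeterminacy of capital accumulation paths. \emph{J. Econ. Theory} 40, 26--39.
\bibitem{BD} Brandi\`ere, O. and Duflo, M. (1996). Les algorithmes stochastiques contournent-ils les pi\`eges? \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 32, 395--427.
\bibitem{Br} Branicky, M. (1995). Universal computation and other capabilities of hybrid and continuous dynamical systems. \emph{Theoret. Comput. Sci.} 138, 67--100.
\bibitem{Cy} Cybenko, G. (1989). Approximation by superpositions of a sigmoidal function. \emph{Math. Control Signals Systems} 2, 303--314.
\bibitem{De} Debreu, G. (1974). Excess demand functions. \emph{J. Math. Econ.} 1, 15--21.
\bibitem{EP} Esponda, I. and Pouzo, D. (2016). Berk--Nash equilibrium: A framework for modeling agents with misspecified models. \emph{Econometrica} 84, 1093--1130.
\bibitem{EPY} Esponda, I., Pouzo, D., and Yamamoto, Y. (2021). Asymptotic behavior of Bayesian learners with misspecified models. \emph{J. Econ. Theory} 195, 105260.
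\bibitem{Fe} Fenichel, N. (1971). Persistence and smoothness of invariant manifolds for flows. \emph{Indiana Univ. Math. J.} 21, 193--226.
\bibitem{FLS} Fudenberg, D., Lanzani, G., and Strack, P. (2021). Limit points of endogenous misspecified learning. \emph{Econometrica} 89, 1065--1098.
\bibitem{FRS} Fudenberg, D., Romanyuk, G., and Strack, P. (2017). Active learning with a misspecified prior. \emph{Theoretical Economics} 12, 1155--1189.
\bibitem{GP} Glass, L. and Pasternack, J. (1978). Stable oscillations in mathematical models of biological control systems. \emph{J. Math. Biol.} 6, 207--223.
\bibitem{GW} Guckenheimer, J. and Williams, R. (1979). Structural stability of Lorenz attractors. \emph{Publ. Math. IH\'ES} 50, 59--72.
\bibitem{JSam} Jehiel, P. and Samet, D. (2007). Valuation equilibrium. \emph{Theoretical Economics} 2, 163--185.
\bibitem{JS} Jehiel, P. and Satpathy, A. (2026). Learning to choose with categories: Theory and an application to algorithmic prominence. arXiv:2412.09321, version of November 2026.
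\bibitem{Ny} Nyarko, Y. (1991). Learning in mis-specified models and the possibility of cycles. \emph{J. Econ. Theory} 55, 416--427.
\bibitem{Pe} Pemantle, R. (1990). Nonconvergence to unstable points in urn models and stochastic approximations. \emph{Ann. Probab.} 18, 698--712.
\bibitem{RT} Raimond, O. and Tarr\`es, P. (2023). Non-convergence to unstable equilibriums for continuous-time and discrete-time stochastic processes. arXiv:2311.02978.
\bibitem{Sa} Satpathy, A. (2026). Coarse learning in Markov decision problems. arXiv:2612.17088.
\bibitem{Sm} Smale, S. (1976). On the differential equations of species in competition. \emph{J. Math. Biol.} 3, 5--7.
\bibitem{Tu} Tucker, W. (2002). A rigorous ODE solver and Smale's 14th problem. \emph{Found. Comput. Math.} 2, 53--117.
\bibitem{vS} van Strien, S. and Sparrow, C. (2011). Fictitious play in $3\times3$ games: Chaos and dithering behaviour. \emph{Games Econ. Behav.} 73, 262--286.
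\bibitem{YS} Young, K. and Sutton, R. (2020). Understanding the pathologies of approximate policy evaluation when combined with greedification in reinforcement learning. arXiv:2010.15268.
\end{thebibliography}

\clearpage
\appendix
\numberwithin{equation}{section}
\begin{center}{\LARGE\bfseries Appendix}\end{center}

\paragraph{Proof guide.}
Appendix~\ref{app:reduce} reduces learning to the ordinal system \eqref{eq:ordinal}. Appendix~\ref{app:build} builds an ordinal system that executes a given law. Appendix~\ref{app:start} proves that its clock almost surely starts. Appendix~\ref{app:main} deduces Theorem~\ref{th:main} and its consequences. Appendix~\ref{app:lorenz}, which is independent of the others, proves Theorem~\ref{th:lorenz}.

\section{Comparison systems}\label{app:reduce}

In a pairwise tree, write $\sigma_{sr}=1-\sigma_{rs}\in[0,1]$ for the probability of choosing $s$ from $\{s,r\}$, and put $q_{sr}=2\sigma_{sr}-1$. A \emph{comparison system} is a family
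\[
G_s(\sigma)=a_s+\sum_{r\ne s}c_{sr}\sigma_{sr},\qquad s\in\cS .
\]
Thus $G_s$ can be any affine function of the comparisons involving $s$. Set $\bar v_s=1+|a_s|+\sum_r|c_{sr}|$. A \emph{solution} is an absolutely continuous path $v$, with a measurable $\sigma(t)$, such that almost everywhere
\begin{equation}\label{eq:ideal}
\dot v_s=G_s(\sigma)-v_s,\qquad \sigma_{sr}=1\ \text{ whenever }v_s>v_r .
\end{equation}
It is \emph{complete} if it is defined and bounded on $\R$.

An \emph{$\eta$-path} is a continuous path on a half-line $[t_0,\infty)$, with $|v_s|\le\bar v_s$, for which some measurable $\sigma$ satisfies $\sigma_{sr}=1$ whenever $v_s-v_r>\eta$, and
\[
\Bigl|v_s(t')-v_s(t)-\int_t^{t'}\bigl(G_s(\sigma)-v_s\bigr)\Bigr|\le\eta
\qquad(t_0\le t\le t'\le t+1).
\]

\begin{lemma}[Compactness]\label{le:compact}
Let $v^n$ be $\eta_n$-paths on $[0,\infty)$, with $\eta_n\to0$. A subsequence converges locally uniformly to a solution. If $t_n\to\infty$, a subsequence of $v^n(t_n+\cdot)$ converges locally uniformly to a complete solution.
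\end{lemma}

\begin{proof}
On intervals of bounded length, $v^n$ is within $O(\eta_n)$ of a function with a fixed Lipschitz constant. Take a locally uniform limit of the paths and a weak-$*$ limit of the profiles $\sigma^n$. The integral equation passes to the limit because $G$ is affine. If $v_s(t)>v_r(t)$ in the limit, then $\sigma^n_{sr}=1$ near $t$ for large $n$, so the constraint also passes to the limit.
\end{proof}

Fix a strictly positive probability vector $\bar x$. Call a pairwise tree \emph{$\delta$-close} to $G$ if, for every $s$, each of the affine functions
\[
R_s/\bar x_s-G_s,\qquad \Lambda_s/\bar x_s-1
\]
of $(\sigma_{sr})_{r\ne s}$ has coefficients, including the constant, whose absolute values sum to less than $\delta$. These trees form an open set.

The set is nonempty. Give every pair a small probability $\delta'$, divide the remaining probability among singletons in proportion to $\bar x$, and put
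\[
\pi_s(\{s\})=\bar x_sa_s/p(\{s\}),\qquad \pi_s(\{s,r\})=\bar x_sc_{sr}/\delta' .
\]
Then $R_s=\bar x_sG_s$, and the coefficients of $\Lambda_s/\bar x_s-1$ are $O(\delta')$.

\begin{lemma}[Learning produces $\eta$-paths]\label{le:transfer}
For every $\eta>0$ and all sufficiently small $\delta$, the following hold in every $\delta$-close tree.
\begin{enumerate}
\item[(a)] Under any $\delta$-greedy rule and from any prior, $v(t)$ is almost surely an $\eta$-path after some finite time.
\item[(b)] Let $|v_0(s)|\le\bar v_s-1$ and $\kappa=\chi\bar x$. If $\chi$ is large enough, then under every $\delta$-greedy rule $v(t)$ is an $\eta$-path on $[0,\infty)$ with probability at least $1-\eta$.
\item[(c)] Every VE is a constant $\eta$-path. If the logit rule is $\delta$-greedy, so is every SVE, and the solution of \eqref{eq:mean} from $(v_0,\bar x)$, with $v_0$ as in (b), gives an $\eta$-path.
\end{enumerate}
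\end{lemma}

\begin{proof}
Let $\mathcal F_k$ be the history before period $k$, and $\sigma_k$ the profile used in that period. By \eqref{eq:update},
\begin{equation}\label{eq:sums}
\begin{aligned}
(\chi+k)x_{k,s}&=\kappa_s+\textstyle\sum_{j<k}\Lambda_s(\sigma_j)+\mathcal M_{k,s},\\
(\chi+k)x_{k,s}v_k(s)&=\kappa_sv_0(s)+\textstyle\sum_{j<k}R_s(\sigma_j)+\mathcal M'_{k,s},
\end{aligned}
\end{equation}
where the martingales $\mathcal M,\mathcal M'$ have increment variances bounded independently of the rule. The H\'ajek--R\'enyi inequality shows that $\sup_{k\ge k_0}(|\mathcal M_k|+|\mathcal M'_k|)/(\chi+k)\to0$ in probability as $\chi+k_0\to\infty$. For (a), fix the prior and let $k_0\to\infty$. For (b), take $k_0=0$ and let $\chi\to\infty$. In either case, for small $\delta$ and with probability tending to one,
\begin{equation}\label{eq:bounds}
|x_{k,s}/\bar x_s-1|\le2\delta,\qquad |v_k(s)|\le\bar v_s\qquad\text{for all $s$ and all }k\ge k_0 .
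\end{equation}
Whenever these bounds hold at date $k$,
\begin{equation}\label{eq:drift}
\begin{aligned}
\E[v_{k+1}(s)-v_k(s)\mid\mathcal F_k]
&=\frac{R_s(\sigma_k)-\Lambda_s(\sigma_k)v_k(s)}{(\chi+k)x_{k,s}+1}\\
&=\gamma_k\bigl(G_s(\sigma_k)-v_k(s)+O(\delta+\gamma_k)\bigr),
\end{aligned}
\end{equation}
with constants depending only on $G$ and $\bar x$. The conditional variance is $O(\gamma_k^2)$. Stop the sum of the centered increments when \eqref{eq:bounds} first fails. By Doob's inequality, its supremum after $k_0$ tends to zero in probability. In particular, individual increments become uniformly small.

Use $\sigma_k$ on $[\tau_k,\tau_{k+1})$, rounding $\sigma_{sr}$ to one when $v_s(t)-v_r(t)>\eta$. For a $\delta$-greedy rule with $\delta<\eta/2$, this changes $G$ by $O(\delta)$. This proves (a) and (b).

For (c), the equilibrium equations imply \eqref{eq:bounds}. So do the equations $\dot x_s=\Lambda_s-x_s$ and $\frac{d}{dt}(x_sv_s)=R_s-x_sv_s$ from the stated initial condition. The same calculation then applies without noise.
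\end{proof}

\section{A comparison system that executes a law}\label{app:build}

Fix $\Gamma$, its period $P$, and $z^*$.

\subsection{The clock}

Let $\lambda=\coth(P/8)>1$. For positive constants $m$ and $M$ chosen below, introduce classes $A,B,C$ with
\begin{equation}\label{eq:clock}
G_A=m,\qquad G_B=m+M(\lambda+\lambda^{-1})q_{BC},\qquad G_C=m+M(q_{CA}+\lambda q_{BC}).
\end{equation}
Define
\[
u=\Bigl(\frac{v_C-v_A}{M},\frac{\lambda(v_B-v_C)}{M}\Bigr),\qquad
q=(q_{CA},q_{BC}),\qquad E=|u_1|+|u_2| .
\]
With $J(q_1,q_2)=(q_2,-q_1)$, equation \eqref{eq:ideal} gives
\begin{equation}\label{eq:u}
\dot u=q+\lambda Jq-u,\qquad q_i=\sgn u_i\ \text{ if }u_i\ne0 .
\end{equation}

\begin{lemma}[Motion of the clock]\label{le:clock}
Along every solution, $\dot E=2-E$ almost everywhere on $\{E>0\}$. Equation \eqref{eq:u} has a $P$-periodic solution $u^\circ$ that circles the square $\{E=2\}$ clockwise, with $u^\circ(0)=(0,2)$ and $u^\circ(t+P/2)=-u^\circ(t)$. Every solution on this square is a time shift of $u^\circ$. Every constant solution has $u=0$.
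\end{lemma}

\begin{proof}
If $u_1=0\ne u_2$, then $|\dot u_1|\ge\lambda-1>0$. Since $\dot u_1=0$ almost everywhere on $\{u_1=0\}$, such times form a null set. The same holds for the other axis. Off the axes, $\dot E=q\cdot\dot u=2-E$.

In the positive quadrant, $u$ moves in a straight line toward $(1+\lambda,1-\lambda)$. It travels from $(0,2)$ to $(2,0)$ in time $\log\frac{\lambda+1}{\lambda-1}=P/4$. The other quadrants follow by rotation. A solution on the square can neither pause at a vertex nor move backward along an edge. The remaining claims follow.
\end{proof}

\subsection{Relays}

Let $\vartheta(t)=\bigl(\sgn u_1^\circ,\ \sgn(u_1^\circ+u_2^\circ/\lambda)\bigr)$. When $v_A=m$ and $u=u^\circ$, these are the signs of $v_C-m$ and $v_B-m$. Let $y$ be the periodic solution of $\dot y=\vartheta-y$.

The path $y$ lies in $(-1,1)^2$ and is injective on $[0,P)$. Indeed, $\vartheta$ takes the four sign patterns in turn, and $y$ is an exponential average of its past values. Hence $|y_i|<1$, and $y$ follows four straight segments on which $\dot y$ has the sign pattern $\vartheta$. Consecutive segments have slopes of opposite signs, and $y(t+P/2)=-y(t)$. They therefore form a nondegenerate parallelogram.

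A \emph{relay} is a class $D$ with
\[
G_D=L\,\ell_D(q_{CD},q_{BD}),
\]
where $L>0$ and $\ell_D$ is an affine function bounded by one in absolute value on $[-1,1]^2$. We set $m=L+1$. An \emph{input} to a class $s$ is an expression $I=k_0+\sum_Dk_Dq_{Ds}$.

Call a solution \emph{running} in either of two cases:
\begin{itemize}
\item it is complete and $\inf E>0$;
\item it starts at time zero with $v_A=m$, $u=u^\circ(0)$, and $v_D=L\ell_D(y(0))$ for every relay.
\end{itemize}
In both cases $v_A\equiv m$. By Lemma~\ref{le:clock}, $u(t)=u^\circ(t-t_*)$ for some $t_*$. The times in $t_*+P\mathbb Z$ at which the solution is defined are its \emph{ticks}.

A \emph{signal} consists of a step function $b$ on $[0,P)$ and a \emph{rest value} $b^*\in\R$.

\begin{lemma}[Relays deliver arbitrary signals]\label{le:relay}
Given finitely many signals and $\zeta>0$, there are relays and one input per signal such that the following holds for all sufficiently large $M$. If the receiving class satisfies $|v_s|\le4$, then
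\[
\int_0^P|I(t+h)-b(h)|\,dh\le\zeta
\]
at every tick $t$ of a running solution, and $|I-b^*|\le\zeta$ at every constant solution.
\end{lemma}

\begin{proof}
Let $\nu$ be the image under $y$ of Lebesgue measure on $[0,P)$, plus a unit atom at $(1,1)$. Because $y$ is injective and avoids $(1,1)$, each signal defines an element of $L^1(\nu)$.

Consider the constants and the functions $\sgn\ell$, where $\ell$ is affine with a $\nu$-null zero set. Their span is dense in $L^1(\nu)$. To see this, suppose a bounded function $f$ annihilates them. Every one-dimensional projection of the signed measure $f\nu$ then vanishes on all but countably many half-lines, and hence vanishes. The Fourier transform of $f\nu$ is zero, so $f=0$ almost everywhere.

Approximate each signal within $\zeta/2$ by a finite sum $k_0+\sum_Dk_D\sgn\ell_D$, and use these coefficients for its input. Take $L$ so large that the sets $\{|\ell_D|\le6/L\}$ exclude $(1,1)$ and satisfy $2\sum_D|k_D|\,\nu\{|\ell_D|\le6/L\}\le\zeta/2$ for each signal.

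On a running solution, shift time so that $t_*=0$. We have $|v_D|\le L$. Therefore $(q_{CD},q_{BD})=\vartheta$ except during a time of order $L/M$ in each period. The linear equation for $v_D$ gives $|v_D-L\ell_D(y)|\le1$ at all times once $M$ is large. Thus $q_{Ds}=\sgn\ell_D(y)$ whenever $|\ell_D(y)|>6/L$, which proves the first bound.

At a constant solution, $v_B=v_C=m>L\ge|v_D|$. Hence $v_D=L\ell_D(1,1)$ and $q_{Ds}=\sgn\ell_D(1,1)$, which proves the second.
\end{proof}

\subsection{Confinement}

To \emph{confine} a class $s$ with target $G^0_s$ to $[\underline a,\overline a]\subseteq[-4,4]$, add two benchmark classes $s^-,s^+$ with $G_{s^-}=\underline a$ and $G_{s^+}=\overline a$, and set
\[
G_s=G_s^0+W(\sigma_{s^-s}-\sigma_{ss^+}),\qquad W=\max|G_s^0|+6 .
\]
On a complete solution, the benchmarks equal their targets. Outside $[\underline a,\overline a]$, the valuation $v_s$ then moves inward at speed at least one, so boundedness in backward time keeps it inside. The same holds on a forward solution that starts inside with its benchmarks at their targets. The added term can then be positive only at $\underline a$ and negative only at $\overline a$.

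Write $f=G^0_s-v_s$, and let $c\ge0$ and $e(\cdot)\ge0$. On any interval $[t,t']$,
\begin{equation}\label{eq:wall}
\begin{aligned}
f\le-c+e\quad&\Longrightarrow\quad v_s(t')\le\max\{v_s(t)-c(t'-t),\underline a\}+\textstyle\int_t^{t'}e,\\
f\ge c-e\quad&\Longrightarrow\quad v_s(t')\ge\min\{v_s(t)+c(t'-t),\overline a\}-\textstyle\int_t^{t'}e .
\end{aligned}
\end{equation}
For the first line, integrate from the last visit to $\underline a$, or from $t$ if there is none. The second is symmetric. Moreover, the added term never increases the distance from $v_s$ to a point of the interval. Every smooth $g$ with values in $[\underline a,\overline a]$ therefore satisfies
\begin{equation}\label{eq:track}
|v_s(t')-g(t')|\le|v_s(t)-g(t)|+\int_t^{t'}|G^0_s-\dot g-g| .
\end{equation}

\subsection{Sensors and latches}

\begin{lemma}[Execution of the law]\label{le:machine}
For every $\eps>0$ there is a comparison system, containing the clock and the focal classes, in which only $G_B$ and $G_C$ depend on $M$. For all sufficiently large $M$ it has the following properties.
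\begin{enumerate}
\item[(a)] Every constant solution has focal valuations within $\eps$ of $z^*$.
\item[(b)] There is a continuous family of states $v^z$, $z\in Q$, with focal part $z$, clock position $u^\circ(0)$, and $|v_s^z|\le\bar v_s-1$. Call a solution \emph{regular} if it starts at some $v^z$ at time zero, or is complete with $\inf E>0$. Every regular solution is running, has $V\in Q$, and satisfies, at each tick $t$,
\[
|V(t+h)-\Gamma(V(t),h)|\le\eps\qquad(0\le h\le P).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: a finite description of the law.}
Choose a smooth $\widetilde\Gamma$ that maps $Q\times[0,P]$ into $Q$ and is within $\eps/4$ of $\Gamma$. Choose a smooth $F:\R^{d+1}\to\R^d$, with compact support in $(-2,2)^d\times(0,P)$, such that
\begin{equation}\label{eq:F}
\int_0^P|F-\partial_h\widetilde\Gamma-\widetilde\Gamma|(z,h)\,dh\le\eps/4\qquad(z\in Q).
\end{equation}
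Put $\mu=(-1)^{d+1}\partial_1\cdots\partial_d\partial_hF$. With inequalities read coordinatewise,
\[
F(z,h)=\int\mathbf 1\{z<\theta,\ h<h'\}\,\mu(\theta,h')\,d\theta\,dh' .
\]
Divide each side of $[-2,2]^d\times[0,P]$ into $n$ equal parts. For each resulting cell $\alpha$, let $(\theta^\alpha,h^\alpha)$ be its center and $\mu_\alpha\in\R^d$ the integral of $\mu$ over it. Since $\mu$ is bounded,
\begin{equation}\label{eq:cells}
F(z,h)=\sum_\alpha\mu_\alpha\mathbf 1\{z<\theta^\alpha,\ h<h^\alpha\}+O(1/n),
\qquad \sum_\alpha|\mu_\alpha|\le\|\mu\|_1 .
\end{equation}
Call $\alpha$ \emph{ambiguous at $z$} if $|z_i-\theta_i^\alpha|\le4/n$ for some $i$. The sum of $|\mu_\alpha|$ over these cells is $O(1/n)$. Throughout this proof, implied constants depend only on $F$, $d$, and $P$. We fix $n$ at the end.

Choose positive $\rho,c,K,\zeta$ with
\[
\rho<\frac{P}{2n},\qquad(\|\mu\|_1+1)\rho\le\frac1n,\qquad
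\frac{c\rho}{2}\ge6,\qquad K=c+4,\qquad \zeta<\min\Bigl\{\frac1n,\frac14\Bigr\}.
\]

\emph{Step 2: the classes.}
For each cell $\alpha$, introduce sensors $Y_{\alpha1},\dots,Y_{\alpha d}$ and a latch $X_\alpha$. These classes and the focal classes are confined as follows. Each has its own input $I$, with the signal shown.
\begin{center}\small
\begin{tabular}{lllll}
\hline
Class&Interval&Target $G^0$&Signal $b(h)$&$b^*$\\ \hline
$Y_{\alpha i}$&$[\theta_i^\alpha,4]$&$2K\sigma_{Y_{\alpha i},i}+I$&$-K$ if $h<\rho$, else $-3K$&$-3K$\\
$X_\alpha$&$[-3,3]$&$2K\sum_i\sigma_{X_\alpha,Y_{\alpha i}}+I$&$-K$ if $h<h^\alpha$, else $K$&$K$\\
$i$&$[-1,1]$&$\sum_\alpha\mu_{\alpha,i}\,\sigma_{i,X_\alpha}+I$&$0$&$z_i^*$\\ \hline
\end{tabular}
\end{center}
Lemma~\ref{le:relay} supplies the relays and inputs, with accuracy $\zeta$. The confinement terms are chosen afterward, and none of these choices depends on $M$.

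In the state $v^z$, the clock and relays take their running initial values and the benchmarks equal their targets. Sensors are at their lower endpoints, latches are at $3$, and focal valuations equal $z$. Each coordinate is at most $\max|G_s|\le\bar v_s-1$ in absolute value. Regular solutions are running and respect all the confinements.

\emph{Step 3: resetting.}
Fix a regular solution and measure time $h$ from a tick. We apply \eqref{eq:wall} with $e=|I-b|$, whose integral over the period is at most $\zeta$.

For $h\ge\rho$, a sensor has $f\le-c+e$. For $h\ge h^\alpha$, latch $X_\alpha$ has $f\ge c-e$. Their intervals have length at most $6\le c\rho/2$. Hence
\begin{equation}\label{eq:release}
v_{X_\alpha}(h)\ge3-\zeta\qquad(h^\alpha+\rho/2\le h\le P),
\end{equation}
and at the next tick
\begin{equation}\label{eq:reset}
v_{Y_{\alpha i}}\le\theta_i^\alpha+\zeta,\qquad v_{X_\alpha}\ge3-\zeta .
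\end{equation}
Since \eqref{eq:reset} also holds at $v^z$, it holds at every tick.

\emph{Step 4: reading and storing.}
Let $z$ be the focal vector at the tick. Applying \eqref{eq:track} with $g\equiv z_i$ gives $|V(h)-z|<2/n$ for $h\le\rho$. Suppose that $\alpha$ is not ambiguous at $z$. There are two cases.

First, suppose $z_i>\theta_i^\alpha$ for some $i$. Then $v_i>\theta_i^\alpha+2\zeta$ on $[0,\rho]$. As long as $Y_{\alpha i}$ is below $i$, it has $f\le-c+e$, and \eqref{eq:wall} and \eqref{eq:reset} keep it at or below $\theta^\alpha_i+2\zeta$. It therefore cannot reach $i$ on $[0,\rho]$. After $\rho$, the same drift bound holds unconditionally. Thus this sensor stays below $2+2\zeta$ for the whole period. As long as $X_\alpha$ is above it, the latch has $f\ge c-e$ and stays at or above $3-2\zeta>2+2\zeta$. Consequently the latch is above all focal classes throughout the period.

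Second, suppose $z<\theta^\alpha$. On $[0,\rho]$, each $Y_{\alpha i}$ is above $i$ and has $f\ge c-e$. All these sensors are therefore at least $4-\zeta>3$ on $[\rho/2,\rho]$. On that interval the latch has $f\le-c+e$, so $v_{X_\alpha}(\rho)\le-3+\zeta$. While the latch is below $-2$, it is below all its sensors wherever they move. The same drift bound then keeps it at or below $-3+2\zeta$ until $h^\alpha$. It is thus below all focal classes on $[\rho,h^\alpha]$. By \eqref{eq:release}, it is above them from $h^\alpha+\rho/2$ onward.

In both cases, for every focal class $i$,
\[
\sigma_{i,X_\alpha}(h)=\mathbf 1\{z<\theta^\alpha,\ h<h^\alpha\}
\]
outside a set of times of measure at most $2\rho$.

\emph{Step 5: conclusion.}
Combine Step 4 with \eqref{eq:cells}, the bound on ambiguous cells, and the input error. This gives
\[
\int_0^P|G_i^0-F_i(z,h)|\,dh=O(1/n).
\]
Choose $n\ge1/\eps$ so large that this is at most $\eps/4$. By \eqref{eq:F} and \eqref{eq:track}, with $g=\widetilde\Gamma_i(z,\cdot)$, the focal path is within $3\eps/4$ of $\widetilde\Gamma(z,\cdot)$. This proves (b).

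At a constant solution, every latch has $f\ge K-3-\zeta>0$ and must equal $3$. Each focal valuation is then the projection of its input onto $[-1,1]$, which is within $\zeta$ of $z_i^*$. This proves (a).
\end{proof}

\subsection{Robustness}

\begin{lemma}[Perturbed paths follow the law]\label{le:robust}
Take the system of Lemma~\ref{le:machine} with accuracy $\eps/2$, and fix an admissible $M$. For sufficiently small $\eta$:
\begin{enumerate}
\item[(a)] Every constant $\eta$-path has focal valuations within $\eps$ of $z^*$.
\item[(b)] If an $\eta$-path has $E\ge1/2$ at some time, its focal part $\eps$-follows $\Gamma$.
\item[(c)] If an $\eta$-path starts at $v^z$ at time zero, we can take $t_1=0$ and $z_1=z$.
\end{enumerate}
In (b) and (c), also $|u(t)-u^\circ(t-t_j)|<\eps$ on $[t_j,t_{j+1}]$.
\end{lemma}

\begin{proof}
Part (a) follows from Lemmas~\ref{le:compact} and~\ref{le:machine}(a).

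A solution with $E(0)\ge1/2$ satisfies $E(t)\ge2-\frac32e^{-t}$, so $E\ge1/2$ on $[0,1]$ and $E(1)>1$. By Lemma~\ref{le:compact}, for small $\eta$ an $\eta$-path with $E(t)\ge1/2$ has $E\ge1/3$ on $[t,t+1]$ and $E(t+1)\ge1/2$. Shift time so that $E(0)\ge1/2$. Then $E\ge1/3$ forever.

Fix a small $\eps'>0$. There is a $T$ such that, for small $\eta$, on each window $[t,t+2P]$ with $t\ge T$ the pair $(v,u)$ is within $\eps'$ of a regular solution. Otherwise we could take violating windows with $\eta_n\to0$ and $t_n\to\infty$. Lemma~\ref{le:compact} would give a complete limit with $E\ge1/3$, which is regular. In case (c), the same holds for $0\le t\le T$ after reducing $\eta$, because any limit starts in the compact family $\{v^z\}$.

In case (b), let $t_1$ be a tick of an approximating solution within such a window. In case (c), let $t_1=0$. Suppose inductively that $|u(t_j)-u^\circ(0)|\le\eps'$. A regular solution $\hat v$ approximating the path on $[t_j,t_j+2P]$ has a tick $\hat t=t_j+O(\eps')$. Put $z_j=\hat V(\hat t)$ and $t_{j+1}=\hat t+P$. The induction hypothesis then holds at $t_{j+1}$.

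Regular solutions share a Lipschitz constant. Lemma~\ref{le:machine}(b) therefore gives
\[
|V(t)-\Gamma(z_j,t-t_j)|\le\eps/2+O(\eps')\qquad(t_j\le t\le t_{j+1}),
\]
and the clock error on this interval is $O(\eps')$. Also, $z_{j+1}=V(t_{j+1})+O(\eps')=\hat V(\hat t+P)+O(\eps')$, which is within $\eps/2+O(\eps')$ of $\Gamma(z_j,P)$. In case (c), $z_1=z+O(\eps')$ can be replaced by $z$, by uniform continuity of $\Gamma$. Taking $\eps'$ small completes the proof.
\end{proof}

\section{The clock almost surely starts}\label{app:start}

Norms in this section are Euclidean. Write $E_k$ for the value of $E$ at $v_k$.

\begin{lemma}[Escape]\label{le:escape}
Take the system of Lemma~\ref{le:machine}, with $M$ sufficiently large. For any $\bar x$, and for all sufficiently small $\delta$ and large $\bar\beta$, the following holds in every $\delta$-close tree. Under every $\bar\beta$-sensitive rule and from any prior, almost surely $E_k>1/2$ infinitely often.
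\end{lemma}

Almost surely, \eqref{eq:bounds} holds eventually. By \eqref{eq:sums} and $G_A=m$, eventually also $v_k(A)=m+O(\delta)$. Closeness of the tree and \eqref{eq:clock} give
\begin{equation}\label{eq:single}
p(\{B\})=\bar x_B(1+O(\delta)),\qquad \pi_B(\{B\})=m-M(\lambda+\lambda^{-1})+O(\delta).
\end{equation}

\begin{proof}[Proof for greedy rules]
Let $q$ be the pair $(q_{CA},q_{BC})$ prescribed at date $k$ before trembles. It is a subgradient of the convex function $E$ at $u_k$, whatever the tie-breaking, and $q\cdot u_k=E_k$. By \eqref{eq:drift} and \eqref{eq:u}, at all late dates
\[
\E[E_{k+1}-E_k\mid\mathcal F_k]\ge\gamma_k\bigl(|q|^2-E_k-O(\delta+\bar\beta^{-1}+\gamma_k)\bigr).
\]
If $0<E_k\le1/2$, then $|q|\ge1$ and the right side is at least $\gamma_k/4$. If $E_k=0$, then $v_k(B)=v_k(A)$, and the menu $\{B\}$ alone gives
\[
\E[E_{k+1}\mid\mathcal F_k]\ge
p(\{B\})\,\frac{\lambda}{M}\,\frac{|\pi_B(\{B\})-v_k(B)|}{(\chi+k)x_{k,B}+1}\ge\frac{\gamma_k}{4},
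\]
by \eqref{eq:single}. The martingale part of $E_k$ converges almost surely, since its conditional variances are eventually $O(\gamma_k^2)$. As $\sum_k\gamma_k=\infty$, the sequence $E_k$ cannot remain at or below $1/2$.
\end{proof}

\begin{proof}[Proof for logit rules]
\emph{Step 1: the clock expands faster than anything else.}
Put $w=\beta v$ and $\xi_s=x_s/\bar x_s$. Use the linear coordinates $Z=(Z^+,Z^0)$, where
\[
Z^+=\bigl(w_C-w_A,\ \sqrt\lambda\,(w_B-w_C)\bigr),\qquad
Z^0=\bigl((w_s)_{s\ne B,C},\ \xi\bigr).
\]
For $0<r\le1/2$, let $\mathcal N$ be the compact convex set on which
\[
|Z^+|\le r,\qquad|v_A-m|\le r,\qquad\max_s|\xi_s-1|\le r,\qquad
|v_s|\le\bar v_s+1\ \ (s\ne B,C).
\]
Write the mean dynamics as $\dot Z=H(Z)$. In terms of $w$ and $\xi$,
\[
\frac{\dot w_s}{\beta}=\frac{R_s/\bar x_s-(\Lambda_s/\bar x_s)\,w_s/\beta}{\xi_s},
\qquad
\frac{\dot\xi_s}{\beta}=\frac{\Lambda_s/\bar x_s-\xi_s}{\beta}.
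\]
Here $q_{ss'}=\tanh((w_s-w_{s'})/2)$ has bounded derivatives in $w$. For $\beta\ge1$ and $\delta\le1$, both $H^0/\beta$ and its Jacobian are bounded on $\mathcal N$ by a constant $C_0\ge2\sqrt{|\cS|}$. This constant is independent of $M$, $\bar x$, and $\beta$, because only $G_B$ and $G_C$ depend on $M$. We require
\[
M\ge4\lambda(1+C_0).
\]
For the three clock classes, $G_s-v_s=O(r)$ on $\mathcal N$. The Jacobian of $H^+/\beta$ is therefore $(\mathbf A,0)+O(r+\delta+\beta^{-1})$, where
\[
\mathbf A=\frac M2\begin{pmatrix}1&\sqrt\lambda\\-\sqrt\lambda&1/\lambda\end{pmatrix}.
\]
Fix $r$ so that the error has norm at most one for all small $\delta$ and large $\beta$. The symmetric part of $\mathbf A$ is at least $M/(2\lambda)$ times the identity.

Define $\psi(\Delta)=|\Delta^+|-|\Delta^0|$. Let $\mathbf H$ be any average of Jacobians of $H$ over $\mathcal N$, and let $\gamma\ge0$. Convexity of the norm for the first term and the triangle inequality for the second give
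\begin{equation}\label{eq:cone}
\begin{aligned}
\psi(\Delta+\gamma\mathbf H\Delta)
&\ge\psi(\Delta)+\gamma\beta\Bigl[\Bigl(\frac M{2\lambda}-1-C_0\Bigr)|\Delta^+|-(1+C_0)|\Delta^0|\Bigr]\\
&\ge(1+a\gamma)\psi(\Delta),\qquad a=\beta(1+C_0).
\end{aligned}
\end{equation}

We also need a direction in which menus can push the state. Let $H_B$ be the mean field that would result if the menu were always $\{B\}$, and put $b=H_B-H$. By \eqref{eq:single}, after reducing $r$ and $\delta$ if necessary, the second coordinate of $b^+$ is at most $-\beta M/\bar x_B$ throughout $\mathcal N$. Also $|b^0|\le\beta C_0+C_0+1/\bar x_B$. Hence
\begin{equation}\label{eq:push}
\psi(\bar b)\ge1\quad\text{for every average $\bar b$ of values of $b$ on }\mathcal N .
\end{equation}

\emph{Step 2: a stalled clock stays in $\mathcal N$.}
Suppose $E_k\le1/2$ eventually. The limit set of the process is compact and invariant. On it, $E\le1/2$, the bounds \eqref{eq:bounds} hold, and $v_A=m+O(\delta)$. Consider
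\[
\Xi=2\log\cosh\frac{w_C-w_A}2+2\lambda\log\cosh\frac{w_B-w_C}2 .
\]
Along the mean dynamics on the limit set,
\[
\dot\Xi=\beta M\,q\cdot\dot u=\beta M\bigl(|q|^2-q\cdot u+O(\delta)|q|\bigr).
\]
At a maximizer of $\Xi$ on this invariant set, $\dot\Xi=0$. Thus $|q|\le|u|+O(\delta)\le3/4$ there. This bounds $Z^+$, so $|u|=O(1/\beta)$ and in turn $|q|=O(\delta+1/\beta)$. The maximum of $\Xi$ therefore tends to zero with $\delta+1/\beta$. Since $\Xi$ is a fixed proper function of $Z^+$ that vanishes only at zero, the limit set lies in the interior of $\mathcal N$ for small $\delta$ and large $\beta$. The process eventually stays in $\mathcal N$.

\emph{Step 3: two continuations of the same history.}
Fix the tree and $\beta$. Constants may now depend on both. Suppose that, for some $k_0$, the event $\mathcal A=\{Z_k\in\mathcal N\text{ for all }k\ge k_0\}$ has positive probability. By L\'evy's zero--one law, there are histories at arbitrarily late dates $n$ after which $\mathcal A$ has conditional probability arbitrarily close to one.

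Let $h\in(0,1)$ be small and $T$ large, as specified in Step 4, and put $\theta=T/\sqrt n$. After such a history, compare the true law $\Pr$ with a law $\widetilde\Pr$ under which menus at dates $n\le k<n+\lfloor hn\rfloor$ are drawn from $(1-\theta)p+\theta\mathbf 1_{\{B\}}$. Everything else is unchanged. The likelihood ratio has second moment
\[
\Bigl(1+\theta^2\bigl(p(\{B\})^{-1}-1\bigr)\Bigr)^{\lfloor hn\rfloor}\le\exp\bigl(hT^2/p(\{B\})\bigr),
\]
which is bounded in $n$. By Cauchy--Schwarz, for any fixed $h$ and $T$ we can choose an arbitrarily late history after which $\mathcal A$ has probability at least $3/4$ under both laws.

Let $\theta_k=\theta$ on the modified dates under $\widetilde\Pr$, and $\theta_k=0$ otherwise. While the process is in $\mathcal N$, under either law,
\[
Z_{k+1}=Z_k+\gamma_k\bigl(H(Z_k)+\theta_kb(Z_k)\bigr)+e_k .
\]
Here $e_k$ is a martingale difference with conditional variance $O(k^{-2})$, plus a remainder $O(k^{-2})$. These bounds are uniform in $\theta\in[0,1]$. By Doob's inequality there is a $C_1$, independent of $h$ and $T$, such that under either law, with probability at least $3/4$, all partial sums of $e_k$ from date $n$ until exit from $\mathcal N$ are bounded by $C_1/\sqrt n$.

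There are consequently two paths $Z$ and $\widetilde Z$, one for each law, that agree at date $n$, stay in $\mathcal N$ forever, and satisfy this noise bound.

\emph{Step 4: the two paths must separate.}
Put $\Delta_k=\widetilde Z_k-Z_k-\sum_{n\le j<k}(\tilde e_j-e_j)$. This sequence is bounded, and $\Delta_n=0$. By convexity of $\mathcal N$,
\begin{equation}\label{eq:difference}
\Delta_{k+1}=\Delta_k+\gamma_k\bigl(\mathbf H_k\Delta_k+\theta_kb(\widetilde Z_k)+O(n^{-1/2})\bigr),
\end{equation}
where $\mathbf H_k$ is an average of Jacobians over $\mathcal N$. The constant in the error does not depend on $h$ or $T$.

Let $n'=n+\lfloor hn\rfloor$. For large $n$, the sum $h'=\sum_{n\le k<n'}\gamma_k$ lies in $[h/2,h]$. Gronwall's inequality bounds $\Delta_k$ by $O(\theta h+n^{-1/2})$ on these dates. Summing \eqref{eq:difference} gives
\[
\Delta_{n'}=\theta h'\bar b+O(\theta h^2+n^{-1/2})
\]
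for an average $\bar b$ of values of $b$. By \eqref{eq:push}, fixing $h$ small gives $\psi(\Delta_{n'})\ge(Th/4-C_2)/\sqrt n$, with $C_2$ independent of $T$. For $k\ge n'$, equations \eqref{eq:cone} and \eqref{eq:difference} give
\[
\psi(\Delta_{k+1})\ge(1+a\gamma_k)\psi(\Delta_k)-C_3\gamma_k/\sqrt n ,
\]
with $C_3$ also independent of $T$. Choose $T$ so that $Th/4>C_2+C_3/a$. Then $\psi(\Delta_k)-C_3/(a\sqrt n)$ is positive at $n'$ and is multiplied by at least $1+a\gamma_k$ at each later date. It diverges, contradicting the boundedness of $\Delta_k$. Hence $\Pr(\mathcal A)=0$ for every $k_0$, and Step 2 completes the proof.
\end{proof}

\section{The main theorem and its consequences}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take the system of Lemma~\ref{le:machine} with accuracy $\eps/2$. Fix $M$ large enough for that lemma and for Lemma~\ref{le:escape}, and then fix any positive $\bar x$. Choose $\eta\le\eps$ as in Lemma~\ref{le:robust}. Choose $\delta$ small enough for Lemmas~\ref{le:transfer} and~\ref{le:escape}, and let $\mathcal U$ be the set of $\delta$-close trees. Finally, choose $\bar\beta$ large enough for Lemma~\ref{le:escape} and so that every $\bar\beta$-sensitive rule is $\delta$-greedy.

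Part (i) follows from Lemmas~\ref{le:transfer}(c) and~\ref{le:robust}(a). For (ii), Lemma~\ref{le:transfer}(a) makes $v(t)$ an $\eta$-path after a finite time. By Lemma~\ref{le:escape}, $E>1/2$ at some later time, and Lemma~\ref{le:robust}(b) applies. For (iii), start at $v^z$ with large prior counts proportional to $\bar x$, and use Lemmas~\ref{le:transfer}(b) and~\ref{le:robust}(c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:limit}]
Take a finite $\eps/4$-net in $\mathcal K$, and join points at distance at most $\eps/2$. This graph is connected because $\mathcal K$ is. A closed walk through all its vertices gives a polygonal loop $c:[0,1]\to Q$ within Hausdorff distance $\eps/4$ of $\mathcal K$. Let $\Gamma(z,h)$ be the projection onto $Q$ of
\[
c(h)+(1-h)(z-c(0)).
\]
This is a law with $P=1$ and $\Gamma(z,1)=c(0)$. Apply Theorem~\ref{th:main} with a small accuracy $\eps'$. For $j\ge2$ we have $|z_j-c(0)|<\eps'$, so $V(t)$ is within $2\eps'$ of $c(\min\{t-t_j,1\})$ on $[t_j,t_{j+1}]$. Each of these intervals has length at least $1-\eps'$. The claim follows for small $\eps'$.
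\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:welfare}]
Equilibrium welfare is $\sum_s\Lambda_sv_s$. By \eqref{eq:update}, average realized payoff is $\sum_sx_{k,s}v_k(s)+o(1)$. By \eqref{eq:bounds} and its equilibrium counterpart, each sum differs from the valuation of class $1$ by at most
\[
2\sum_{s\ne1}\bar x_s(\bar v_s+\bar v_1).
\]
In the proof of Theorem~\ref{th:main}, $\bar x$ is chosen freely after the bounds $\bar v_s$. Run that proof with accuracy $\eps/2$, taking $\bar x_1$ so close to one that this error is below $\eps/4$. Then discard finitely many of the times $t_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:entropy}]
Take $d=P=1$ and $\Gamma(z,h)=(1-h)z+h\cos(2\pi z)$, and use the trees constructed above with a small $\eps$. By Lemmas~\ref{le:transfer}(c) and~\ref{le:robust}(c), the solution of \eqref{eq:mean} from $(v^z,\bar x)$ $\eps$-follows $\Gamma$ from $z$, and its clock follows $u^\circ$. All these solutions remain in one compact subset of the state space.

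On the half-axis $\{u_1=0,\ u_2\ge1/3\}$, logit choice gives $q_1=0$ and $q_2$ close to one. Thus $\dot u_1=\lambda q_2+O(\delta)>0$ for small $\delta$ and large $\beta$. The clock crosses this half-axis transversally, once per revolution, at a time $t_j+O(\eps)$. The focal valuation $\phi_j(z)$ at the $j$th crossing is therefore continuous in $z$. For small $\eps$,
\[
\phi_1(z)=z,\qquad|\phi_{j+1}(z)-\cos(2\pi\phi_j(z))|<1/4 .
\]

Let $I_0=[-\frac12,-\frac1{10}]$ and $I_1=[\frac1{10},\frac12]$. At the endpoints of either interval, $\cos(2\pi z)$ takes the values $-1$ and $\cos(\pi/5)>3/4$. If $\phi_j$ maps an interval onto $I_0$ or $I_1$, then the image of that interval under $\phi_{j+1}$ contains both. By induction on subintervals, every binary sequence of length $j$ is the itinerary of some solution over its first $j$ crossings.

Suppose two of these solutions remain within a small distance $c$, in the coordinates $(V,u)$, on $[0,2j]$. Their corresponding crossing times then differ by $O(c+\eps)$. Since they $\eps$-follow a fixed Lipschitz law, so do their focal values at these crossings. The implied constants are absolute, and $I_0$ and $I_1$ are $1/5$ apart. For small $c$ and $\eps$, the two itineraries must agree. There are thus $2^j$ solutions that are $c$-separated over a horizon $2j$. The entropy is at least $(\log2)/2$.
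\end{proof}

\section{Four classes}\label{app:lorenz}

Notation in this section is local. Let $f$ be the Lorenz field
\[
f(\zeta)=\bigl(10(\zeta_2-\zeta_1),\ \ 28\zeta_1-\zeta_2-\zeta_1\zeta_3,\ \ \zeta_1\zeta_2-\tfrac83\zeta_3\bigr).
\]
Tucker (2002) proved that $f$ has a geometric Lorenz attractor. Such an attractor persists under $C^2$-small perturbations of the field on its trapping region (Guckenheimer and Williams, 1979). It contains exactly one equilibrium, a hyperbolic saddle.

\begin{proof}[Proof of Theorem~\ref{th:lorenz}]
Rescaling payoffs and valuations, assume $\beta=1$. Call the classes $0,1,2,3$, fix any full-support $p$, and give class $0$ mean payoff zero in every menu. For $s=1,2,3$, put $t_s=e^{v_s-v_0}$. We work near $t^*=(\theta,1,1)$, for a small $\theta>0$, and write $z=t-t^*$ and $\bar x=\Lambda(t^*)$. For $T\subseteq\{1,2,3\}$, let $t_T$ and $z_T$ be the sums over $T$.

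\emph{Step 1: the quadratic terms.}
For $s\in T$, the probabilities of choosing $s$ from $T$ and from $T\cup\{0\}$ are $t_s/t_T$ and $t_s/(t_T+1)$. By choosing payoffs, $R_s$ can be any linear combination of these functions. For $a>0$, define
\[
\psi_a(y)=a(a+1)\Bigl[\frac{a^2}{a+y}-\frac{(a+1)^2}{a+1+y}\Bigr]=-a(a+1)+y^2+O(y^3).
\]
For $s\in\{2,3\}$, let $s'$ be the other member of $\{2,3\}$, and set
\[
\Psi_s(z)=\sum_{T\ni s}(-1)^{|T|+1}\psi_{t_T^*}(z_T)-\theta\,\psi_1(z_s).
\]
Then $t_s\Psi_s$ is an admissible choice of $R_s$. In the alternating sum, the constant terms add to $-2t_1^*t_{s'}^*=-2\theta$, and the squares add to $2z_1z_{s'}$. Therefore
\[
\Psi_s(z)=2z_1z_{s'}-\theta z_s^2+O(|z|^3).
\]

\emph{Step 2: the linear terms.}
The singleton payoff adds an arbitrary constant to $R_s$. The differentials of the three pairwise choice probabilities of $s$ are nonzero multiples of $d(v_s-v_r)$, $r\ne s$, and these span all linear forms in $z$. Given $c>0$, we can thus choose an admissible $R_s^0$ with
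\[
R_s^0-\Lambda_s\log t_s=\frac{c\,\bar x_s}{t_s^*}\,\bigl(Df(0)z\bigr)_s+O(|z|^2).
\]
For a small $\varrho>0$, choose payoffs so that
\[
R_1=R_1^0,\qquad
R_2=R_2^0-\frac{c\,\bar x_2}{2\varrho}\,t_2\Psi_2,\qquad
R_3=R_3^0+\frac{c\,\bar x_3}{2\varrho}\,t_3\Psi_3 .
\]

\emph{Step 3: the invariant manifold.}
The mean dynamics give
\[
\dot z_s=t_s\Bigl[\frac{R_s-\Lambda_s\log t_s}{x_s}-v_0\Bigl(\frac{\Lambda_s}{x_s}-\frac{\Lambda_0}{x_0}\Bigr)\Bigr].
\]
Substitute $z=\varrho\zeta$ and $v_0=\varrho\zeta_0$. As $\varrho\to0$, the field converges, with all derivatives on compact sets, to
\[
\dot\zeta_s=\frac{\bar x_s}{x_s}\,cf_s^\theta(\zeta)-t_s^*\zeta_0\Bigl(\frac{\bar x_s}{x_s}-\frac{\bar x_0}{x_0}\Bigr),
\qquad
\dot\zeta_0=-\frac{\bar x_0}{x_0}\zeta_0,
\qquad
\dot x=\bar x-x,
\]
where $f^\theta=f+\frac\theta2(0,\zeta_2^2,-\zeta_3^2)$. Fix $\theta$ small enough that $f^\theta$ has a geometric Lorenz attractor.

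The manifold $\{\zeta_0=0,\ x=\bar x\}$ is invariant under the limiting field and carries the field $cf^\theta$. Its normal contraction rate is one. Over a ball containing the trapping region, its tangential rates are $O(c)$. Modify the tangential field outside the trapping region so that it points outward on the boundary of the ball, and fix $c$ so small that normal contraction exceeds three times every tangential rate.

By Fenichel (1971), such an overflowing invariant manifold persists under small smooth perturbations as an attracting graph that is $C^2$-close to it. For small $\varrho$, the mean dynamics therefore have an attracting invariant graph over the trapping region, on which the field is $C^2$-close to $cf^\theta$. This graph contains a geometric Lorenz attractor. With $\varrho$ fixed, the conclusion survives small changes in $(p,\pi)$. Restrict to the nonempty open subset of these trees in which every class has at least two distinct mean payoffs.

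\emph{Step 4: the stochastic process.}
The saddle in the attractor is an SVE. From any prior, every neighborhood of an SVE is visited with positive probability at arbitrarily late dates (JS, Appendix~A). An attractor whose basin is attainable in this sense contains the limit set with positive probability (Bena\"im, 1999, Theorem~7.3).

It remains to exclude convergence to the saddle. In the coordinates $(x_s,x_sv_s)_s$, the process is the running average of the vectors $(e_{s_k},r_ke_{s_k})$, where $e_s$ is the unit vector of class $s$. Their conditional means $(e_s,\pi_s(\omega)e_s)$ affinely span the state space, since each class has two distinct mean payoffs. Near the saddle, every menu--class pair has probability bounded away from zero. By Jensen's inequality, the projection of the noise on the unstable direction has conditional absolute mean bounded away from zero. The noise has bounded conditional second moments, the field is analytic, and the steps are harmonic. Under these conditions, convergence to a linearly unstable equilibrium has probability zero (Brandi\`ere and Duflo, 1996, Theorem~1).
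\end{proof}

\end{document}
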